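\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\title[Components of symplectic representations]
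{A short proof of the component count for surface group
representations in the real symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'{\i}a-Prada, Gothen and Mundet i Riera proved that, for $n\geq 3$,
the moduli space of representations of a genus $g$ surface group in
$\Sp(2n,\RR)$ has one connected component with Toledo invariant zero and
$3\cdot 2^{2g}$ with maximal Toledo invariant. We give a short proof of
this theorem. We still minimize the Hitchin functional, but we treat the
smooth and the singular points of the moduli space by a single criterion,
which concerns pairs of stable summands of a Higgs bundle. The minima are
then found by testing this criterion on two explicit tensors.
\end{abstract}

\maketitle

\section{Introduction}

\begin{flushright}
{\it Lo bueno, si breve, dos veces bueno.}\\ \vspace*{0.2cm} B. Graci\'an
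\end{flushright}

\vspace*{0.25cm}

This paper is about the connected components of the space of reductive
representations of $\pi_1(X)$ in $\Sp(2n,\RR)$, taken up to conjugation.
Here $X$ is a closed oriented surface of genus $g\geq 2$. The flat bundle
of a representation has a smooth reduction to $\U(n)$, whose degree $d$ is
the \emph{Toledo invariant}. It is locally constant, and $|d|\leq n(g-1)$
by a theorem of Turaev \cite{Tu}. We write $\cR_d$ for the part of the
moduli space on which it equals $d$.

The components of $\cR_d$ were determined for $n=1$ by Goldman \cite{Gol}
and Hitchin \cite{H1}, and for $n=2$ by Gothen \cite{Got} and
Garc\'{\i}a-Prada and Mundet i Riera \cite{GM}. Our purpose is to give a
short proof of the following result of Garc\'{\i}a-Prada, Gothen and
Mundet i Riera, which is the main theorem of \cite{GGM}.

\begin{theorem}\label{thm:main}
Let $n\geq 3$. Then
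\begin{enumerate}
\item $\cR_0$ has exactly one connected component;
\item each of $\cR_{n(g-1)}$ and $\cR_{-n(g-1)}$ has exactly
$3\cdot 2^{2g}$ connected components.
\end{enumerate}
\end{theorem}

The hypothesis $g\geq 2$ is implicit in \cite{GGM}; for $g=1$ the two
assertions would concern the same space.

The general method is due to Hitchin \cite{H1,H2}. Non-abelian Hodge
theory identifies $\cR_d$ with a moduli space $\cM_d$ of Higgs bundles
$(E,\Phi)$ with extra structure. The function $f=\|\Phi\|^2$ is proper on
$\cM_d$, so each component contains a minimum of $f$. At a smooth point,
minima are recognized by a criterion of Bradlow, Garc\'{\i}a-Prada and
Gothen \cite{BGG1,BGG2}: the bundle $E$ is graded, and the differential of
the deformation complex is an isomorphism in every positive weight.

Much of the work in \cite{GGM} is caused by the singular points.
Polystable objects are decomposed there into summands of five types, and
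the classifications of minima for $\U(p,q)$ and $\GL(n,\RR)$ are brought in
from other papers. Four kinds of deformation are then constructed, and
each must be shown to preserve polystability. Singular points are treated
by explicit deformations for other groups too; see the survey \cite{Br}.

We replace all of this by one statement,
Proposition~\ref{prop:criterion}. Write $E$ as a sum of stable Higgs
bundles $F^\lambda$, in such a way that the symplectic form pairs
$F^\lambda$ with a summand $F^{\bar\lambda}$. The deformation complex has
one piece for each pair of summands. We show that at a minimum, in each
positive weight, \emph{the differential is an isomorphism on at least one
of the pieces indexed by $\{\lambda,\mu\}$ and
$\{\bar\lambda,\bar\mu\}$}. The proof does not require any deformation to
be polystable. To apply it, we note that if $\Phi^2e=\Phi^2e'=0$, then the
tensors
\[
\Phi e\cdot\Phi e'\qquad\text{and}\qquad e\cdot\Phi e'-\Phi e\cdot e'
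\]
in $S^2E\simeq\mathfrak{sp}(E)$ commute with $\Phi$. These two tensors
dispose of the singular minima, and they also replace the induction on
ranks by which the smooth minima are found in \cite{GGM}.

Several ingredients come from earlier work. Lemma~\ref{lem:RR} is the
Riemann--Roch argument behind the criterion of \cite{BGG1,BGG2}, and the
idea of looking at the highest weight goes back to \cite{H2}. Simpson
\cite[\S 11]{S3} proved connectedness for $\GL(n,\CC)$ by exhibiting a
fixed point as the limit of a $\CC^*$-orbit at infinity. The closest
precedent for our treatment of singular points is in the work of
Aparicio-Arroyo et al.\ on $\mathrm{SO}(p,q)$
\cite[Lemma~A.20]{A}, where a fixed point is shown not to be a minimum if
it is such a limit of a semistable object in another $S$-equivalence
class. The final count uses the Stiefel--Whitney classes of
\cite{Got,GGM} and the Hitchin components, as \cite{GGM} does.

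We do not reprove two further results of \cite{GGM}, because
Theorem~\ref{thm:main} does not need them. These are the list of all local
minima for every $d$, and the Cayley isomorphism of moduli spaces, since
generalized in \cite{BCGGO}. A different approach to the maximal case goes
through the monodromy of the Hitchin fibration. It is carried out for
$n=2$ in \cite{BS}, and Baraglia \cite{Ba} indicates that his computation
of the monodromy group allows it to be extended to all $n$.

Section~\ref{sec:background} states the general results on Higgs bundles
that we take from the literature. The criterion is proved in
Section~\ref{sec:criterion} and applied in Section~\ref{sec:minima}. The
components are counted in Section~\ref{sec:count}.

\section{$\Sp(2n,\RR)$-Higgs bundles and the Hitchin functional}
\label{sec:background}

\subsection{Stability and moduli spaces}

Choose a complex structure on $X$, with canonical bundle $K$. By a
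\textbf{Higgs bundle} we always mean a holomorphic vector bundle $F$ of
degree zero with a holomorphic map $\Phi\colon F\to F\otimes K$. It is
\textbf{semistable} if its $\Phi$-invariant subsheaves have degree at most
$0$, \textbf{stable} if its proper non-zero $\Phi$-invariant subbundles
have negative degree, and \textbf{polystable} if it is a direct sum of
stable Higgs bundles. A morphism between stable Higgs bundles is zero or
an isomorphism, and an endomorphism of a stable Higgs bundle is a scalar.
Semistability is an open condition in families. Duals and tensor products
of polystable Higgs bundles are polystable \cite{S2}.

An \textbf{$\Sp(2n,\RR)$-Higgs bundle}, or \textbf{triple} for short, is
$\xi=(V,\beta,\gamma)$, where $V$ is a holomorphic bundle of rank $n$ and
$\beta\colon V^*\to V\otimes K$ and $\gamma\colon V\to V^*\otimes K$ are
symmetric holomorphic maps. Its degree is $d=\deg V$, and we put
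$t\xi=(V,t\beta,t\gamma)$. It has an associated Higgs bundle
\[
E=V\oplus V^*,\qquad \Phi=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix}.
\]
Let $\omega$ be the natural symplectic form on $E$, and let $\iota$ be the
involution equal to $1$ on $V$ and $-1$ on $V^*$. Then $\Phi$ is skew for
$\omega$ and anticommutes with $\iota$. Any subbundle of $E$ which is
invariant under $\Phi$ and $\iota$, and on which $\omega$ is
non-degenerate, is again the Higgs bundle of a triple. We call $\xi$
semistable or polystable if $(E,\Phi)$ is.

\begin{remark}
These notions agree with the general ones for $G$-Higgs bundles in
\cite{GGM2}. This is a general fact about real forms (see \cite{GR} and
\cite[\S 2.2]{A}), and we recall the reason. Polystability in either sense
means that a harmonic metric exists. The harmonic metrics on $(E,\Phi)$
form a product of spaces $\GL(m,\CC)/\U(m)$, on which $\iota$ and
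$\omega$-duality act as commuting isometric involutions. By Cartan's
theorem they have a common fixed point, which is a harmonic metric for the
triple. A semistable $G$-Higgs bundle degenerates to a polystable one, so
its $(E,\Phi)$ is semistable by openness. Conversely, a destabilizing
reduction of the triple gives a destabilizing filtration of $(E,\Phi)$.
\end{remark}

Let $\cM_d$ be the moduli space of polystable triples of rank $n$ and
degree $d$. Part (1) of the next theorem comes from its construction as a
quotient in Geometric Invariant Theory \cite{Sch}. Part (2) is the
non-abelian Hodge correspondence \cite{Co,Do,H1,S1,GGM2}.

\begin{theorem}\label{thm:moduli}
\begin{enumerate}
\item Every semistable triple $\xi$ of degree $d$ has a class
$[\xi]\in\cM_d$, which varies continuously in holomorphic families. The
Higgs bundle of the polystable representative of $[\xi]$ is the direct sum
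of the Jordan--H\"older factors of $(E,\Phi)$. An invariant of semistable
triples which is locally constant in families gives a locally constant
function on $\cM_d$.
\item The spaces $\cM_d$ and $\cR_d$ are homeomorphic.
\end{enumerate}
\end{theorem}

Exchanging $V$ with $V^*$ and $\beta$ with $\gamma$ identifies $\cM_d$
with $\cM_{-d}$.

\subsection{The Hitchin functional}

For a polystable Higgs bundle, let $f(F,\Phi)$ be the square of the
$L^2$-norm of $\Phi$ in a harmonic metric. It is additive under direct
sums, and it is unchanged when $F$ is tensored by a line bundle of degree
zero. A \textbf{Hodge bundle} is a Higgs bundle which admits a holomorphic
grading $F=\bigoplus_{i\in\RR}F_i$ with
$\Phi(F_i)\subset F_{i+1}\otimes K$. The indices $i$ are called
\textbf{weights}.

\begin{theorem}[Hitchin \cite{H1,H2}, Simpson \cite{S2}]\label{thm:f}
\begin{enumerate}
\item The function $f$ is continuous and proper on $\cM_d$.
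\item Let $(F,\Phi)$ be a stable Higgs bundle. The function
$t\mapsto f(F,t\Phi)$ on $(0,\infty)$ is constant if $(F,\Phi)$ is a Hodge
bundle, and strictly increasing otherwise.
\end{enumerate}
\end{theorem}

Part (2) expresses two standard facts about the K\"ahler manifold of
stable Higgs bundles. Scaling $\Phi$ is the gradient flow of $f$, up to
parametrization, and its fixed points are the Hodge bundles
\cite[Lemma~4.1]{S2}.

\begin{definition}
A semistable triple $\xi$ is a \textbf{minimum} if $f([\xi])$ is the least
value of $f$ on the connected component of $\cM_d$ containing $[\xi]$.
\end{definition}

Since $f$ is proper and non-negative, every component contains a minimum.

\begin{lemma}\label{lem:flow}
Let $\eta$ be a semistable triple.
\begin{enumerate}
\item If $\eta$ is a minimum, then all Jordan--H\"older factors of its
Higgs bundle are Hodge bundles.
\item If $[t\eta]$ converges to a minimum as $t\to\infty$, then $\eta$ is
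a minimum.
\end{enumerate}
\end{lemma}

\begin{proof}
The path $[t\eta]$, $t>0$, lies in one component, and so does any limit of
it. Along the path, $f$ is the sum of the functions $f(F,t\Phi)$ over the
Jordan--H\"older factors $(F,\Phi)$ of $\eta$. This sum is non-decreasing,
which gives (2). It is strictly increasing unless every factor is a Hodge
bundle, which gives (1).
\end{proof}

\section{A criterion for minima on the entire moduli space}
\label{sec:criterion}

In this section $n$ and $d$ are arbitrary. The goal is
Proposition~\ref{prop:criterion}.

\subsection{Hodge bundles}

Let $F$ be a stable Hodge bundle, and let $w$ be the endomorphism which
acts by $i$ on $F_i$, so that $[w,\Phi]=\Phi$. The difference of two such
endomorphisms commutes with $\Phi$, so the grading is unique up to a
shift. As $F$ is indecomposable, there is exactly one choice for which
\begin{equation}\label{eq:centred}
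F=F_{-b}\oplus F_{-b+1}\oplus\dots\oplus F_b ,
\end{equation}
with all the $F_i$, and all the maps $\Phi\colon F_i\to F_{i+1}\otimes K$
for $i<b$, non-zero. We call $b\in\frac12\ZZ$ the \textbf{height} of $F$.
We always use this grading, and we extend it to direct sums. A morphism
between direct sums of stable Hodge bundles is a matrix of isomorphisms
and zeros. Hence
\begin{equation}\label{eq:central}
\text{\emph{morphisms between such direct sums preserve weights.}}
\end{equation}

\begin{lemma}\label{lem:blocks}
Every connected component of $\cM_d$ contains a minimum $\xi$ whose Higgs
bundle has a decomposition $E=\bigoplus_\lambda F^\lambda$, with an
involution $\lambda\mapsto\bar\lambda$ of the index set, such that:
\begin{enumerate}
\item each $F^\lambda$ is a stable Hodge bundle, whose weight spaces lie
alternately in $V$ and in $V^*$;
\item $\omega$ pairs $F^\lambda_i$ perfectly with $F^{\bar\lambda}_{-i}$,
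and trivially with every other $F^\mu_j$;
\item if $\lambda\neq\bar\lambda$, then
$F^\lambda\not\simeq F^{\bar\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a polystable minimum in the component. By Lemma~\ref{lem:flow}, $E$
is a sum of stable Hodge bundles. Apply \eqref{eq:central} to
$\iota\colon(E,\Phi)\to(E,-\Phi)$ and to
$\omega\colon(E,\Phi)\to(E^*,-\Phi^t)$. It follows that $\iota$ commutes
with $w$, and that $\omega$ pairs $E_i$ only with $E_{-i}$. The
automorphism $\iota\exp(\pi\sqrt{-1}\,w)$ has finite order and commutes
with $\Phi$. Splitting its eigenbundles into stable summands gives a
decomposition satisfying (1).

By stability, the pairing of any two of these summands is zero or perfect.
If some summand pairs perfectly with itself, split it off. Otherwise all
summands are isotropic, and we split off the sum of two which pair
perfectly with each other. The orthogonal complement is again a triple
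whose Higgs bundle is a sum of stable Hodge bundles. Induction on the rank
gives (1) and (2).

If $\lambda\neq\bar\lambda$, we may replace $F^\lambda$ and
$F^{\bar\lambda}$ by $F^\lambda\otimes M$ and
$F^{\bar\lambda}\otimes M^{-1}$, for any $M$ in the Jacobian of $X$. This
changes neither the value of $f$ nor the connected component. For general
$M$ the two new summands have different determinants, which gives (3).
\end{proof}

From now until the end of Section~\ref{sec:minima}, $\xi$ is a minimum as
in Lemma~\ref{lem:blocks}.

\subsection{The deformation complex}

Identify $S^2E$ with $\mathfrak{sp}(E)$ by letting $u\cdot v$ act as
$\omega(u,-)v+\omega(v,-)u$. Then
\[
\ad(\Phi)(u\cdot v)=\Phi u\cdot v+u\cdot\Phi v ,
\]
and $E_i\cdot E_j$ raises weights by $i+j$. The parts of
$\mathfrak{sp}(E)$ which commute and anticommute with $\iota$ are
\[
\fh=V\cdot V^*\simeq V\otimes V^*\qquad\text{and}\qquad
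\fm=S^2V\oplus S^2V^* .
\]
The weight $k$ part of the deformation complex of $\xi$ is
\[
C_k\colon\quad \fh_k\xrightarrow{\ \ad(\Phi)\ }\fm_{k+1}\otimes K .
\]
The Higgs bundle $S^2E$ is the direct sum of the $F^\lambda\cdot F^\mu$
over unordered pairs $\{\lambda,\mu\}$, where $\lambda=\mu$ is allowed.
Accordingly $C_k$ is a direct sum of complexes $C_k^{\lambda\mu}$. We call
such a complex \textbf{exact} if its differential is an isomorphism of
vector bundles.

\begin{proposition}\label{prop:criterion}
For all $\lambda,\mu$ and all $k>0$, at least one of the complexes
$C_k^{\lambda\mu}$ and $C_k^{\bar\lambda\bar\mu}$ is exact.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:criterion}}

We need two lemmas. The first produces infinitesimal deformations, and the
second restricts those which can occur at a minimum.

\begin{lemma}\label{lem:RR}
If $C_k^{\lambda\mu}$ is not exact, then $\HH^1(C_k^{\lambda\mu})\neq0$.
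\end{lemma}

\begin{proof}
Write the complex as $A\to B\otimes K$, with kernel $N$ and cokernel $Q$.
Let $N'$ be the kernel of the transpose $B^*\to A^*\otimes K$. Then $N$
and $N'$ are subbundles of the polystable Higgs bundles $\End E$ and
$(\End E)^*$, and they are killed by the Higgs fields. So $\deg N\leq0$
and $\deg N'\leq 0$. Let $\ell$ be the length of the torsion of $Q$. The
quotient of $Q$ by its torsion is $N'^*\otimes K$, so Riemann--Roch gives
\[
\dim\HH^1\geq\chi(Q)-\chi(N)
=\ell-\deg N-\deg N'+(g-1)(\rk N+\rk N').
\]
The right hand side is positive unless $N=N'=0$ and $\ell=0$.
\end{proof}

For a Higgs bundle $G$, the operator $D=\dbar+\Phi$ on smooth $G$-valued
forms has square zero. We write $\Ext^1(F,F')$ for its first cohomology
when $G=\Hom(F,F')$. If $G$ is graded, we give the forms in
$\Omega^{p,q}(G_{l+p})$ weight $l$, so that $D$ preserves weights. The
hypercohomology of $C_l$ is the cohomology of
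\begin{equation}\label{eq:dolbeault}
\Omega^0(\fh_l)\xrightarrow{\ D\ }
\Omega^{0,1}(\fh_l)\oplus\Omega^{1,0}(\fm_{l+1})\xrightarrow{\ D\ }
\Omega^{1,1}(\fm_{l+1}).
\end{equation}
This is a direct summand of the complex $\Omega^\bullet(\End E)$, so
$\HH^1(C_l)\subset\Ext^1(E,E)$.

Let $I$ be a non-empty set of indices closed under
$\nu\mapsto\bar\nu$. Then $P=\bigoplus_{\nu\in I}F^\nu$ is the Higgs
bundle of a triple which is a direct summand of $\xi$. We denote its
complexes by $C_l(P)$.

\begin{lemma}\label{lem:kill}
Let $k>0$ and $x\in\HH^1(C_k(P))$. Then there are a stable Higgs bundle
$F$ and a non-zero morphism $u\colon F\to P$ such that $x\circ u=0$ in
$\Ext^1(F,P)$.
\end{lemma}

\begin{proof}
In this proof $\fh$, $\fm$ and $w$ refer to $P$. By Serre duality,
$\HH^2(C_l(P))$ is dual to the space of holomorphic sections of
$\fm_{-l-1}$ which commute with $\Phi$. For $l>0$ this space is zero by
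\eqref{eq:central}, so the second map in \eqref{eq:dolbeault} is onto.

Let $\theta_1$ be a cocycle representing $x$. We can now choose
successively, for $j\geq2$, a $1$-form $\theta_j$ in \eqref{eq:dolbeault}
of weight $l=jk$ such that
\[
D\theta_j=-\tfrac12\sum_{i=1}^{j-1}[\theta_i,\theta_{j-i}].
\]
Only finitely many $\theta_j$ are non-zero, since the weights are bounded.
For $z\in\CC$, the form $\theta(z)=\sum_j z^j\theta_j$ satisfies
$(D+\theta(z))^2=0$. So adding its $(0,1)$-part to $\dbar$ and its
$(1,0)$-part to $\Phi$ defines a new triple on the smooth bundle $P$. Let
$\eta_z$ be the direct sum of this triple and the unchanged orthogonal
complement of $P$. This is a holomorphic family with $\eta_0=\xi$.

For $t>0$, the gauge transformation $t^{-w}$ preserves $\omega$ and
$\iota$, and conjugation by it multiplies $\End(P)_l$ by $t^{-l}$. Together
with the corresponding transformation of the complement, it gives
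\[
t\eta_1\simeq\eta_{t^{-k}} .
\]
By openness of semistability $\eta_1$ is semistable, and
$[t\eta_1]\to[\xi]$ as $t\to\infty$. Lemma~\ref{lem:flow} shows that
$\eta_1$ is a minimum and that its Jordan--H\"older factors are Hodge
bundles.

In particular, the first step of a Jordan--H\"older filtration of
$(P,D+\theta(1))$ is a stable Hodge bundle $F$. Its inclusion is a
non-zero smooth section $s$ of $\Hom(F,P)$ satisfying
\[
Ds+\theta(1)s=0 .
\]
Decompose $s=\sum s_l$ by weight, and let $s_m$ be the lowest non-zero
term. In weights $m$ and $m+k$ the equation reads
\[
Ds_m=0\qquad\text{and}\qquad Ds_{m+k}+\theta_1s_m=0 .
\]
Thus $u=s_m$ is a morphism from $F$ to the undeformed $P$, and
$x\circ u=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Suppose that neither complex is exact, and take
$I=\{\lambda,\mu,\bar\lambda,\bar\mu\}$. By Lemma~\ref{lem:RR} there is a
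class $x\in\HH^1(C_k(P))$ whose components in $\HH^1(C_k^{\lambda\mu})$
and $\HH^1(C_k^{\bar\lambda\bar\mu})$ are non-zero, and whose other
components vanish. (The two complexes may coincide.)

View $x$ as a matrix with entries $x_{\rho\nu}\in\Ext^1(F^\nu,F^\rho)$,
for $\rho,\nu\in I$. Since
$\Hom(F^\nu,F^\rho)\simeq F^{\bar\nu}\otimes F^\rho$, the entry
$x_{\rho\nu}$ is non-zero exactly when $\{\rho,\bar\nu\}$ equals
$\{\lambda,\mu\}$ or $\{\bar\lambda,\bar\mu\}$. Hence every column has a
non-zero entry. Moreover, if $x_{\rho\nu}\neq0$, then the row $\rho$
vanishes outside the columns $\nu$ and $\bar\nu$.

Let $u\colon F\to P$ be any non-zero morphism with $F$ stable. Some
component $u^\nu\colon F\to F^\nu$ is an isomorphism. If
$\bar\nu\neq\nu$, then $u^{\bar\nu}=0$ by Lemma~\ref{lem:blocks}(3).
Choose $\rho$ with $x_{\rho\nu}\neq0$. The $\rho$-component of $x\circ u$
is then $x_{\rho\nu}\circ u^\nu\neq0$. This contradicts
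Lemma~\ref{lem:kill}.
\end{proof}

\section{Minima for $d=0$ and $d=n(g-1)$}
\label{sec:minima}

Following \cite{GGM}, we single out one kind of minimum.

\begin{definition}
We say that $\xi$ is of \textbf{quiver type} if $E$ is a single stable
Hodge bundle \eqref{eq:centred} with $E_b\subset V^*$, all the $E_i$ are
line bundles, and the maps $\Phi\colon E_i\to E_{i+1}\otimes K$ are
isomorphisms for $-b\leq i<b$.
\end{definition}

In this case $b=n-\frac12$, and $\omega(-,\Phi-)$ makes $E_{-1/2}$ a
square root of $K$. An isomorphism between two such square roots extends
uniquely to a graded isomorphism of Higgs bundles. The extension preserves
$\iota$, and it preserves $\omega$ because $\Phi$ is skew. So \emph{there
are at most $2^{2g}$ minima of quiver type}, up to isomorphism.

\begin{theorem}\label{thm:minima}
Let $n\geq3$, and let $\xi=(V,\beta,\gamma)$ be a minimum as in
Lemma~\ref{lem:blocks} with $\beta\neq0$ and $\gamma\neq0$. Then $d\neq0$.
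If $d=n(g-1)$, then $\xi$ is of quiver type.
\end{theorem}

We first treat the case of one summand.

\begin{lemma}\label{lem:one}
Let $(V,\beta,\gamma)$ be a triple whose Higgs bundle $E$ is a stable
Hodge bundle of height $b>\frac12$, with $E_b\subset V^*$. Assume that
$C_k$ is exact for all $k>0$. Then $\gamma$ is an isomorphism. If
$\rk V\geq3$, the triple is of quiver type.
\end{lemma}

\begin{proof}
We work in the fibre over an arbitrary point of $X$, and trivialize $K$
there. The weight spaces lie alternately in $V$ and $V^*$, and
$E_{-b}\subset V$ because it is dual to $E_b$. So $2b$ is odd and
$b\geq\frac32$.

The image of $\fh_{2b-1}=E_{b-1}\cdot E_b$ under $\ad(\Phi)$ is
$\Phi(E_{b-1})\cdot E_b$, and it must be all of $\fm_{2b}=S^2E_b$. Hence
$\Phi(E_{b-1})=E_b$. By duality, $\Phi$ is injective on $E_{-b}$.

Fix $e\in E_{b-1}$ with $v=\Phi e\neq0$, and note that $\Phi v=0$. Let
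$u\in E_i\subset V$ with $i>-b$. The tensors $u\cdot v$ and
$e\cdot\Phi u$ lie in $\fh_{b+i}$, where $\ad(\Phi)$ is injective, and
\[
\ad(\Phi)(u\cdot v)=\Phi u\cdot v,\qquad
\ad(\Phi)(u\cdot v-e\cdot\Phi u)=-e\cdot\Phi^2u .
\]
By the first formula, $\Phi u=0$ implies $u=0$. So $\Phi$ is injective on
all of $V$, and $\gamma$ is an isomorphism.

By the second formula, $\Phi^2u=0$ implies $u\otimes v=e\otimes\Phi u$ in
$V\otimes V^*$, and hence $u\in\CC e$. For $i=b-1$ this shows that
$E_{b-1}$ and $E_b$ are lines. For $-b<i<b-1$ it shows that $\Phi$ is
injective on $\gamma(E_i)=E_{i+1}$. Altogether, $\Phi$ is injective on
$E_j$ whenever $1-b<j<b$.

If $b=\frac32$, then by duality all four weight spaces are lines, and
$\rk V=2$. Otherwise $1-b<-\frac12$, and $\Phi$ gives injections
\[
0\neq E_{-1/2}\hookrightarrow E_{1/2}\hookrightarrow\dots
\hookrightarrow E_b
\]
which end in a line. They are therefore isomorphisms of lines. The
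remaining maps $E_j\to E_{j+1}$ are dual to these, up to sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minima}]
Let $b_\lambda$ be the height of $F^\lambda$, so that
$b_{\bar\lambda}=b_\lambda$. Call $\lambda$ \emph{active} if
$b_\lambda>0$. Define the \emph{sign} of $\lambda$ to be the eigenvalue of
$\iota$ on the top weight space of $F^\lambda$. In the fibre over a
general point of $X$ we can choose, for each active $\lambda$, a vector
$e_\lambda\in F^\lambda$ of weight $b_\lambda-1$ with
$v_\lambda=\Phi e_\lambda\neq0$. For distinct active $\lambda$ and $\mu$,
consider
\begin{align}
v_\lambda\cdot v_\mu&\in\fh_{b_\lambda+b_\mu}
&&\text{if their signs differ,}\label{eq:differ}\\
e_\lambda\cdot v_\mu-v_\lambda\cdot e_\mu&\in\fh_{b_\lambda+b_\mu-1}
&&\text{if their signs agree.}\label{eq:agree}
\end{align}
In each case this is a non-zero element of $F^\lambda\cdot F^\mu$ killed
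by $\ad(\Phi)$. So $C^{\lambda\mu}_k$ is not exact in the weight $k$
shown.

Proposition~\ref{prop:criterion} and \eqref{eq:differ}, with
$\mu=\bar\lambda$, show that every active $\lambda$ has the same sign as
$\bar\lambda$. Consequently, for distinct active $\lambda$ and $\mu$, the
complexes $C_k^{\lambda\mu}$ and $C_k^{\bar\lambda\bar\mu}$ fail to be
exact in the same weight $k$, given by \eqref{eq:differ} or
\eqref{eq:agree}. By Proposition~\ref{prop:criterion}, $k\leq0$. This
means that the signs agree and $b_\lambda=b_\mu=\frac12$.

If all active indices had height $\frac12$ and a common sign, the image of
$\Phi$ would lie in $V\otimes K$ or in $V^*\otimes K$. That is excluded,
since $\beta$ and $\gamma$ are both non-zero. So there is exactly one
active index $\lambda$, and it satisfies $b_\lambda>\frac12$ and
$\lambda=\bar\lambda$.

Thus $F^\lambda$ is the Higgs bundle of a triple $(V',\beta',\gamma')$, of
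rank $n'$ say. Every other summand has degree zero and lies in $V$ or in
$V^*$, so $d=\deg V'$. By Proposition~\ref{prop:criterion},
$C_k^{\lambda\lambda}$ is exact for all $k>0$. If the top weight space of
$F^\lambda$ lies in $V^*$, Lemma~\ref{lem:one} gives
$V'\simeq V'^*\otimes K$, so $d=n'(g-1)$. If it lies in $V$, the same
lemma with $V$ and $V^*$ exchanged gives $d=-n'(g-1)$. In both cases
$d\neq0$. If $d=n(g-1)$, we are in the first case with $n'=n\geq 3$, and
$\xi$ is of quiver type by Lemma~\ref{lem:one}.
\end{proof}

\section{Counting components: main result}
\label{sec:count}

We shall use the following classical argument \cite{NS,Ra} twice.

\begin{lemma}\label{lem:line}
Any two semistable holomorphic structures on a smooth complex vector
bundle over $X$ lie in a connected holomorphic family of semistable ones.
The same holds among the structures for which a given non-degenerate
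symmetric form is holomorphic.
\end{lemma}

\begin{proof}
In both cases the $\dbar$-operators form a complex affine space. The line
through the two given operators is a holomorphic family. Its unstable
members form a proper closed analytic subset (see \cite[\S4]{Ra}), and the
complement of a discrete subset of $\CC$ is connected.
\end{proof}

\subsection{The case $d=0$}

\begin{proposition}\label{prop:zero}
For $n\geq3$, the space $\cM_0$ has exactly one connected component.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:blocks} and Theorem~\ref{thm:minima}, each component
contains a polystable triple with $\beta=0$ or $\gamma=0$. Suppose that
$\beta=0$; the other case is symmetric. Then $V^*$ is an invariant
subbundle of degree zero, so it is a direct summand of $(E,\Phi)$. The
Higgs field vanishes on $V^*$ and on $E/V^*$, so $\Phi=0$. Thus each
component contains a triple $(V,0,0)$ with $V$ polystable of degree zero.
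By Lemma~\ref{lem:line}, all these lie in the component of
$(\mathcal{O}^n,0,0)$.
\end{proof}

\subsection{The case $d=n(g-1)$}

We first recall the invariants introduced in \cite{Got,GGM}. Let
$(V,\beta,\gamma)$ be semistable of degree $d=n(g-1)$. Let $r$ be the
generic rank of $\gamma$, and put
$J=\gamma(V)\otimes K^{-1}\subset V^*$. The subsheaves $\ker\gamma$ and
$V\oplus J$ are $\Phi$-invariant, so
\[
0\geq\deg\ker\gamma+\deg(V\oplus J)=2d-2r(g-1).
\]
Hence $r=n$. Now $\det\gamma$ is a non-zero section of a line bundle of
degree zero, so $\gamma$ is an isomorphism. Fix a square root $L_0$ of
$K$. Then $\gamma$ is a non-degenerate symmetric form on
$W=V\otimes L_0^{-1}$. The Stiefel--Whitney classes of this orthogonal
bundle define a locally constant map
\[
(w_1,w_2)\colon\cM_{n(g-1)}\to H^1(X,\ZZ_2)\times H^2(X,\ZZ_2).
\]

\begin{lemma}\label{lem:beta}
A triple $(V,0,\gamma)$ with $\gamma$ an isomorphism is semistable if and
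only if $V$ is a semistable vector bundle. For $n\geq3$, exactly
$2^{2g+1}$ components of $\cM_{n(g-1)}$ meet the locus $\beta=0$.
\end{lemma}

\begin{proof}
We have $E=(W\otimes L_0)\oplus(W\otimes L_0^{-1})$, and $\Phi$ maps the
first summand to the second by the identity of $W$. A subbundle
$W'\subset W$ gives the invariant subbundle
$W'\otimes(L_0\oplus L_0^{-1})$, of degree $2\deg W'$. Conversely, any
invariant subsheaf of $E$ is an extension of $W'\otimes L_0$ by
$W''\otimes L_0^{-1}$, for some subsheaves $W'\subset W''\subset W$. Its
degree is at most $\deg W'+\deg W''$. This proves the first assertion.

For $n\geq3$ we have $\pi_1(\mathrm{SO}(n))=\ZZ_2$, and smooth orthogonal
bundles of rank $n$ on $X$ are classified by $(w_1,w_2)$. By
Lemma~\ref{lem:line}, two points with $\beta=0$ lie in the same component
if and only if they have the same $(w_1,w_2)$.

It remains to see that all $2^{2g+1}$ values occur. For
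$a\in H^1(X,\ZZ_2)$, let $M_a$ be the flat orthogonal line bundle with
$w_1=a$. Since squares vanish in $H^1(X,\ZZ_2)$, the polystable orthogonal
bundle
\[
W=M_{a+p}\oplus M_{a+q}\oplus M_{a+p+q}\oplus\mathcal{O}^{n-3}
\]
has $w_1=a$ and $w_2=p\cup q$. The class $p\cup q$ takes both values.
\end{proof}

The remaining components are those found by Hitchin.

\begin{theorem}[Hitchin \cite{H2}]\label{thm:hitchin}
For each square root $L$ of $K$, there is a connected component of
$\cM_{n(g-1)}$ all of whose points have $V$ isomorphic to
\[
V_L=L^{2n-1}\oplus L^{2n-5}\oplus\dots\oplus L^{3-2n}.
\]
\end{theorem}

Hitchin states his result for adjoint groups, so we recall why it holds in
this form. On $S^{2n-1}(L\oplus L^{-1})=V_L\oplus V_L^*$ he constructs a
family of stable Higgs bundles parametrized by
$\bigoplus_{j=1}^nH^0(K^{2j})$. They are triples, because the exponents of
$\mathfrak{sp}(2n,\CC)$ are odd. The family is a continuous section of the
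map given by the invariant polynomials of $\Phi$, so it is injective with
closed image. Its points are smooth points of $\cM_{n(g-1)}$, where the
dimension $n(2n+1)(g-1)$ equals that of the parameter space. So the image
is also open.

\begin{proposition}\label{prop:max}
For $n\geq3$, the space $\cM_{n(g-1)}$ has exactly $3\cdot2^{2g}$
connected components.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:beta}, we must show that exactly $2^{2g}$ components
miss the locus $\beta=0$. Since $\gamma$ is never zero, each such
component contains a minimum of quiver type, by Lemma~\ref{lem:blocks} and
Theorem~\ref{thm:minima}. So there are at most $2^{2g}$ of them.

The bundle $V_L$ is unstable, so the components of
Theorem~\ref{thm:hitchin} miss the locus $\beta=0$, by
Lemma~\ref{lem:beta}. The maximal destabilizing subbundle of $V_L$ is
$L^{2n-1}=L\otimes K^{n-1}$, which determines $L$. So these $2^{2g}$
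components are distinct.
\end{proof}

\subsection{Representations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:moduli}(2), $\cR_d$ is homeomorphic to $\cM_d$, and we
have $\cM_{-d}\simeq\cM_d$. Part (1) is therefore
Proposition~\ref{prop:zero}, and part (2) is Proposition~\ref{prop:max}.
\end{proof}

\end{document}
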